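\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Oc{\mathcal O}
\newcommand\K{\mathcal K}
\newcommand\M{\mathcal M}
\newcommand\Pj{\mathbb P}
\newcommand\CC{\mathbb C}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{case}[theorem]{Case}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Ulrich bundles on a general complete intersection Calabi--Yau threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J60, 14J32, 14M10}

\begin{abstract}
We prove that a general Calabi--Yau complete intersection threefold of type $(2,4)$, $(3,3)$, $(2,2,3)$ or $(2,2,2,2)$ carries stable, infinitesimally rigid Ulrich bundles of rank 2. Hence its Ulrich complexity is 2 and its Chow form is a Pfaffian.
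\end{abstract}
\maketitle

\section{Introduction}

This paper concerns bundles with a linear resolution on the Calabi--Yau threefolds which are complete intersections in a projective space. Besides the quintics, these threefolds form four families:
$$(2,4)\subset\Pj^5,\qquad (3,3)\subset\Pj^5,\qquad (2,2,3)\subset\Pj^6,\qquad (2,2,2,2)\subset\Pj^7.$$

\begin{definition}
A non-zero coherent sheaf $E$ on a threefold $X\subset\Pj^n$ is an {\it Ulrich sheaf} if $H^i(E(-j))=0$ for all $i$ and for $j=1,2,3$. The least rank of such a sheaf on a smooth $X$ is the {\it Ulrich complexity} of $X$.
\end{definition}

The smooth members of these families have no Ulrich line bundles, so the first question is whether rank 2 occurs. By Serre's correspondence, this is a question on the existence of certain arithmetically Gorenstein curves. A positive answer yields a Pfaffian formula for the Chow form (\cite{ES}).

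On a quintic, a rank 2 Ulrich bundle amounts to a linear Pfaffian representation of the equation. Beauville and Schreyer proved, by a computer calculation, that the general quintic has one (\cite{Bea1}). Chiantini and Madonna proved that on a general quintic these bundles are infinitesimally rigid (\cite{CM}).

For the other four families, Madonna (\cite{Mad}) and Filip (\cite{Fil}) listed the possible invariants of rank 2 bundles without intermediate cohomology, and obtained existence in a number of cases. Ulrich bundles are the last entry of their lists, the one with $c_1=4$. To our knowledge their existence has remained open in all four families. There is no Pfaffian equation to work with here, and the standard construction gives a larger rank.

\begin{example}
Let $X$ be a smooth threefold cut out by $c\geq2$ hypersurfaces. Herzog, Ulrich and Backelin (\cite{HUB}) obtain an Ulrich bundle on $X$ by tensoring Ulrich sheaves on the hypersurfaces. A factor of rank 1 would present its hypersurface as a linear determinant. The locus where the matrix has corank at least 2 would then meet $X$, which would be singular. So the rank obtained in this way is at least $2^c\geq 4$.
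\end{example}

We settle the question as follows.

\begin{theorem}\label{main}
A general complete intersection threefold $X$ of type $(2,4)$, $(3,3)$, $(2,2,3)$ or $(2,2,2,2)$ carries a stable Ulrich bundle $E$ of rank 2 with $\Ext^1(E,E)=0$. The number of isomorphism classes of such bundles is at least
$$\binom{42}{21},\qquad\binom{34}{17},\qquad\binom{34}{17},\qquad\binom{30}{15}$$
respectively. In particular, the Ulrich complexity of $X$ is 2.
\end{theorem}

The proof starts from the singular threefolds excluded in the example. If all the equations are linear determinants, the threefold $Y$ has $2m$ nodes and two Ulrich sheaves $L,L'$ of rank 1. The locally free extensions of $L$ by $L'$ are parametrized by the complement of $2m$ hyperplanes in $\Pj^{m-1}$, one for each node. We show in section 3 that these hyperplanes are in general position. In section 4 we identify the obstruction to deforming an extension along a smoothing of $Y$ with a logarithmic 1-form. Each of its zeros gives a rigid bundle on the nearby smooth threefolds. No computer calculation is needed.

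Several ingredients come from earlier work. Isolating rigid objects by smoothing a nodal threefold is the method of Clemens for curves (\cite{Cle}, see also \cite{Kley}). The linear relations among the smoothing parameters of the nodes go back to Friedman (\cite{Fri}). Deforming extensions of Ulrich sheaves is the approach of Casanellas and Hartshorne (\cite{CH}). Rigidity is obtained by applying generic smoothness to an incidence variety, as in \cite{CM}. The zeros of logarithmic forms are counted as in \cite{Var}, \cite{OT} and \cite{CHKS}.

For rank 2 bundles on prime Fano threefolds we refer to \cite{BF}, and for double covers of $\Pj^3$ to \cite{Vac}. Non-existence results for complete intersections of dimension at least 4 are in \cite{LR}.

Theorem \ref{main} gives only a lower bound for the number of bundles. We do not prove that {\it every} rank 2 Ulrich bundle on a general $X$ is rigid.

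\section{Generalities}

The ground field is $\CC$. Fix one of the four types $(d_1,\dots,d_c)$, with $d_1\leq\dots\leq d_c$. Put $n=c+3$ and $\Pj=\Pj^n$, so that $\sum d_i=n+1$. Let
$$S=\bigoplus_{i=1}^c H^0(\Oc_\Pj(d_i)).$$
A regular sequence $f\in S$ defines a threefold $X_f$ with trivial dualizing sheaf and with $H^1(\Oc)=H^2(\Oc)=0$.

We use the following facts from \cite{ES} and \cite{Bea2}. Ulrich bundles have no intermediate cohomology, are globally generated, and satisfy $h^0(E)=\operatorname{rank}(E)\deg X$. Those of a given rank form a bounded family. The Ulrich condition is open in flat families and is preserved by extensions.

\begin{remark}\label{stable}
If $X_f$ is smooth, its Picard group is generated by $\Oc(1)$, and no $\Oc(k)$ is Ulrich. A rank 2 Ulrich bundle which is not stable is an extension of two Ulrich line bundles (\cite{CH}, Theorem 2.9). So every rank 2 Ulrich bundle on $X_f$ is stable.
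\end{remark}

For $g\in S$, consider the first order deformation of $X_f$ with equations $f_i+\epsilon g_i$. For every coherent sheaf $F$ on $X_f$ there is a class
$$o_g(F)\in\Ext^2(F,F)$$
which vanishes if and only if $F$ has a flat lifting. It is the product of the Atiyah class with the Kodaira--Spencer class (\cite{Ill}, IV.3.1). Thus it is linear in $g$, compatible with localization, and natural: $o_g(G)\circ u=u\circ o_g(F)$ for every $u:F\to G$.

Let $\mu:\M\to S$ be the algebraic space of pairs $(f,E)$, with $E$ a simple locally free sheaf on $X_f$ (\cite{AK}). Its tangent space at $(f,E)$ fits in the exact sequence
\begin{equation}\label{tangent}
0\to\Ext^1(E,E)\to T\M\xrightarrow{\ d\mu\ }S\xrightarrow{\ o(E)\ }\Ext^2(E,E).
\end{equation}

\begin{lemma}\label{smooth}
If $o(E)$ is surjective, then $\M$ is smooth of dimension $\dim S$ at $(f,E)$.
\end{lemma}
\begin{proof}
Take a deformation of the pair over an Artinian ring, and a small extension of the ring with one-dimensional kernel. Lift the equations arbitrarily. The obstruction to lifting the bundle lies in $\Ext^2(E,E)$. It changes by $o_g(E)$ when the lifted equations are changed by $g$, so it can be made zero. The dimension follows from \eqref{tangent}, since $\Ext^1(E,E)$ and $\Ext^2(E,E)$ are Serre dual.
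\end{proof}

Finally we recall what happens at a node. Let $R$ be the local ring of $xy-zw=0$ at the origin. Put
$$\phi=\begin{pmatrix}x&z\\w&y\end{pmatrix},\qquad P=\coker\phi,\qquad P'=\coker\phi^t.$$
These modules have rank 1 and depth 3. The adjugate of $\phi$ is conjugate to $\phi^t$, so there are exact sequences
\begin{equation}\label{local}
0\to P'\to R^2\to P\to0,\qquad 0\to P\to R^2\to P'\to0.
\end{equation}

\begin{remark}\label{node}
The periodic resolutions obtained from \eqref{local} give the following (see also \cite{Kno}). For $q>0$, the module $\Ext^q(P,P)$ is $\CC$ for $q$ even and $0$ for $q$ odd, while $\Ext^q(P,P')$ is $\CC$ for $q$ odd and $0$ for $q$ even. The same holds with $P$ and $P'$ exchanged. The generators are obtained by splicing the sequences \eqref{local}, so a Yoneda product of generators is a generator.

On $xy-zw+\epsilon h=0$ the product of $\phi$ with its adjugate is $-\epsilon h$. Hence the obstruction to lifting $P$ is $\pm h(0)$ times the generator of $\Ext^2(P,P)$.
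\end{remark}

\section{Ulrich sheaves on a determinantal threefold}

For $i=1,\dots,c$, let $M_i$ be a $d_i\times d_i$ matrix of linear forms on $\Pj$. We take all the coefficients algebraically independent over $\mathbb Q$. From now on
$$f_i=\det M_i,\qquad Y=X_f.$$

The matrices embed $\Pj$ as a general linear subspace of the projective space of $c$-tuples of matrices. By Bertini's theorem, it is transversal to the strata given by the coranks $(k_1,\dots,k_c)$, which have codimension $\sum k_i^2$. Since $n=c+3$, at a point of $Y$ either all the coranks are 1, or one is 2 and the others are 1.

Call $\Sigma_i\subset Y$ the finite set where $M_i$ has corank 2. Put $\Sigma_J=\bigcup_{i\in J}\Sigma_i$ for $J\subset\{1,\dots,c\}$, and let $\Sigma$ be the union of all the $\Sigma_i$. Then $Y^\circ=Y\setminus\Sigma$ is smooth. Near $p\in\Sigma_i$, the matrix $M_i$ is equivalent to the direct sum of an identity matrix and a $2\times2$ matrix $\phi$. The four entries of $\phi$, together with the $f_j$ for $j\ne i$, are local coordinates on $\Pj$. In particular $p$ is a node of $Y$.

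\begin{lemma}\label{conditions}
The set $\Sigma_i$ has
$$\delta_i=\frac{d_i^2(d_i^2-1)}{12}\prod_{j\neq i}d_j$$
points. It imposes exactly $\delta_i-1$ conditions on the forms of degree $d_i$.
\end{lemma}
\begin{proof}
By \cite{GN}, the submaximal minors of $M_i$ generate a Gorenstein ideal of codimension 4 and degree $d_i^2(d_i^2-1)/12$. The last shift in its resolution is $2d_i$. The $f_j$, $j\ne i$, form a regular sequence modulo this ideal. By transversality, the quotient is the coordinate ring $A$ of the reduced set $\Sigma_i$. So $A$ is Gorenstein of degree $\delta_i$, with last shift $d_i+n+1$. Thus $\omega_A=A(d_i)$, and by local duality $h^1(\mathcal I_{\Sigma_i}(d_i))=\dim A_0=1$.
\end{proof}

\begin{lemma}\label{galois}
Every permutation of $\Sigma$ preserving each $\Sigma_i$ is induced by an automorphism of $\CC$ which fixes the coefficients of the matrices.
\end{lemma}
\begin{proof}
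It suffices to realize these permutations by monodromy. Each $\Sigma_i$ is a linear section of an irreducible variety of codimension $n$. A general $\Pj^{n+1}$ cuts these varieties in distinct integral curves $\Gamma_1,\dots,\Gamma_c$, none of which is a line. Let $\Pj$ move among the hyperplanes of $\Pj^{n+1}$.

By the uniform position theorem (\cite{ACGH}, III.1), the monodromy induces the full symmetric group on each $\Sigma_i$. By biduality, the dual hypersurfaces of the $\Gamma_i$ are distinct. So a general tangent hyperplane of $\Gamma_i$ is transversal to the other curves. It gives a transposition of $\Sigma_i$ which fixes the rest of $\Sigma$. The conjugates of these transpositions generate the required group.
\end{proof}

View $M_i$ and its transpose as maps $\Oc_\Pj(-1)^{d_i}\to\Oc_\Pj^{d_i}$, with cokernels $L_i$ and $L_i'$. Define sheaves on $Y$ by
$$L=L_1\otimes\dots\otimes L_c,\qquad L'=L'_1\otimes\dots\otimes L'_c.$$
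They are invertible on $Y^\circ$, and at each node they are the modules $P$ and $P'$. The local description above shows that the tensor product of the two-term complexes $M_i$ is a resolution of $L$. Its terms are sums of $\Oc_\Pj(-k)$ with $0\le k\le c=n-3$. Hence $L$ is an Ulrich sheaf, and so is $L'$.

Put $\K=\mathcal Hom(L,L')$. Where $M_i$ has corank 1, its adjugate identifies $L_i\otimes L_i'$ with $\Oc(d_i-1)$. So on $Y^\circ$ the sheaf $\K$ is the tensor product of the line bundles
\begin{equation}\label{two}
L_i^{-1}\otimes L_i'=L_i^{-2}(d_i-1)=(L_i')^{2}(1-d_i).
\end{equation}

By remark \ref{node}, $\mathcal Ext^1(L,L')$ is a copy of $\CC$ at each node. The local-to-global spectral sequence gives a map
$$\partial:\CC^\Sigma\to H^2(\K).$$
Call $\partial_J$ its restriction to $\CC^{\Sigma_J}$. We compute the ranks of these maps on small resolutions of $Y$.

Fix $J$. Put $N_i=M_i$ for $i\in J$ and $N_i=M_i^t$ for $i\notin J$. Let
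$$Y_J=\Big\{(x,u_1,\dots,u_c)\in\Pj\times\prod\Pj^{d_i-1}:\ u_iN_i(x)=0\text{ for all }i\Big\}.$$
The projection $\pi:Y_J\to Y$ is an isomorphism over $Y^\circ$. It replaces each node by a line with normal bundle $\Oc(-1)^2$. Let $\lambda_i$ be the hyperplane bundle of $\Pj^{d_i-1}$, and put
$$B_J=\bigotimes_{i\in J}\lambda_i^{-2}(d_i-1)\otimes\bigotimes_{i\notin J}\lambda_i^{2}(1-d_i)$$
on $Y_J$.

\begin{lemma}\label{leray}
One has $H^q(B_J)=H^q(\K)$ for $q=0,3$, and there is an exact sequence
$$0\to H^1(\K)\to H^1(B_J)\to\CC^{\Sigma_J}\xrightarrow{\ \partial_J\ }H^2(\K)\to H^2(B_J)\to0.$$
\end{lemma}
\begin{proof}
By \eqref{two}, $B_J$ agrees with $\K$ over $Y^\circ$. Since $\pi$ is small and $\K$ is reflexive, $\pi_*B_J=\K$. The degree of $B_J$ is $-2$ on the exceptional lines over $\Sigma_J$, and $2$ on the others. Hence $R^1\pi_*B_J$ is a copy of $\CC$ at each point of $\Sigma_J$. The Leray spectral sequence gives the statement, except for the identification of the middle map.

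Let $j:Y^\circ\to Y$ be the inclusion. Both $R\pi_*B_J$ and $R\mathcal Hom(L,L')$ map to $Rj_*j^*\K$, by the identity on $\mathcal H^0=\K$. On $\mathcal H^1$ the first map is injective, because the exceptional lines have codimension 2. The second is bijective, because $L'$ has depth 3. Comparing the spectral sequences identifies the middle map with $\partial_J$.
\end{proof}

The threefold $Y_J$ has the expected codimension, so it is resolved by a Koszul complex. This is the tensor product over $i$ of complexes with terms
$$\Lambda^k\CC^{d_i}\otimes\lambda_i^{-k}(-k)\quad\text{in degree }-k,\qquad 0\le k\le d_i.$$
Twist by the $i$-th factor of $B_J$ and take cohomology along $\Pj^{d_i-1}$. Only three values of $k$ contribute. Write $q_i$ for the cohomological degree minus $k$.
\begin{itemize}
\item For $i\in J$ they are $k=d_i-2,d_i-1,d_i$. They give $\Oc_\Pj(q_i)$ for $q_i=1,0,-1$, with multiplicities $\binom{d_i}2$, $d_i^2$, $\binom{d_i+1}2$.
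\item For $i\notin J$ they are $k=0,1,2$. They give $\Oc_\Pj(q_i+1-d_i)$ for $q_i=0,-1,-2$, with multiplicities $\binom{d_i+1}2$, $d_i^2$, $\binom{d_i}2$.
\end{itemize}
Put $e=\sum_{i\notin J}(d_i-1)$. By the K\"unneth formula, $H^*(B_J)$ is the abutment of a spectral sequence whose terms are sums of copies of
\begin{equation}\label{terms}
H^a(\Oc_\Pj(q-e))\quad\text{in total degree }a+q,\qquad |J|-2c\le q\le|J|.
\end{equation}

We now go through the four types.

\begin{case}\label{c24}
Assume the type is $(2,4)$. Then $B_{\{1\}}$ has only $H^2$, of dimension 18, and $B_{\{2\}}$ has only $H^1$.
\end{case}
\begin{proof}
Here $n=5$ and $-3\le q\le1$. For $J=\{1\}$ we have $e=3$. The only non-zero term is $H^5(\Oc(-6))$, with $q=-3$ and multiplicity $3\cdot6$. For $J=\{2\}$ we have $e=1$. The only non-zero term is $H^0(\Oc)$, with $q=1$.
\end{proof}

\begin{case}
Assume the type is $(3,3)$. Then $B_{\{1\}}$ and $B_{\{2\}}$ have no cohomology.
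\end{case}
\begin{proof}
Here $n=5$, $e=2$ and $-3\le q\le 1$. All the twists in \eqref{terms} lie between $-5$ and $-1$.
\end{proof}

\begin{case}
Assume the type is $(2,2,3)$. Then $B_{\{1,2\}}$ has only $H^2$, of dimension 6, and $B_{\{3\}}$ has only $H^1$.
\end{case}
\begin{proof}
Here $n=6$, and $e=2$ for both sets. For $J=\{1,2\}$ we have $-4\le q\le2$. The only non-zero term is $H^0(\Oc)$, with $q=2$ and multiplicity 6. For $J=\{3\}$ we have $-5\le q\le1$. The only non-zero term is $H^6(\Oc(-7))$, with $q=-5$.
\end{proof}

\begin{case}\label{c2222}
Assume the type is $(2,2,2,2)$. Then $B_J$ has no cohomology when $|J|=2$.
\end{case}
\begin{proof}
Now two terms of \eqref{terms} are non-zero, and we must show that they cancel. We may take $J=\{3,4\}$. Then $B_J$ is the pull-back of $\Oc(2,2,-2,-2)$ from $Q=(\Pj^1)^4$.

Over $(u_1,\dots,u_4)\in Q$, the fiber of $Y_J$ is cut out in $\Pj^7$ by the eight entries of the vectors $u_iN_i$. Call $\Phi(u_1,\dots,u_4)$ the determinant of these eight linear forms. Only the two ends of the Koszul complex have cohomology along $\Pj^7$, and the induced map between them is the resultant of the linear forms. So the derived direct image of $\Oc_{Y_J}$ on $Q$ is the complex
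$$\Oc(-2,-2,-2,-2)\xrightarrow{\ \Phi\ }\Oc.$$
It follows that $H^*(B_J)$ consists of the kernel and the cokernel of
$$\Phi:H^2(\Oc_Q(0,0,-4,-4))\to H^2(\Oc_Q(2,2,-2,-2)).$$
This is the $9\times9$ matrix of the coefficients of $\Phi$, with rows indexed by the monomials in $u_1,u_2$ and columns by those in $u_3,u_4$.

Its determinant is a polynomial with rational coefficients in the coefficients of the $N_i$. So one example where it does not vanish is enough. Take $N_3=N_1$ and $N_4=N_2$, the entries of $N_1$ and $N_2$ being the eight coordinates. Then
$$\Phi=\pm\det(u_1,u_3)^2\det(u_2,u_4)^2.$$
Up to sign, the matrix is the tensor square of the antidiagonal matrix with entries $1,-2,1$. Hence it is invertible.
\end{proof}

The numbers $\delta_i$, and the number $m=|\Sigma|/2$, are the following:
$$\begin{array}{c|c|c}
\text{type}&\delta_1,\dots,\delta_c&m\\ \hline
(2,4)&4,\ 40&22\\
(3,3)&18,\ 18&18\\
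(2,2,3)&6,\ 6,\ 24&18\\
(2,2,2,2)&8,\ 8,\ 8,\ 8&16
\end{array}$$

\begin{proposition}\label{position}
The only cohomology of $\K$ is $H^2(\K)$, of dimension $m$. The images under $\partial$ of any $m$ coordinate vectors are independent. The same holds for $\mathcal Hom(L',L)$.
\end{proposition}
\begin{proof}
Apply lemma \ref{leray} in cases \ref{c24}--\ref{c2222}. In each of them some $B_J$ has cohomology in degree 2 at most. This gives $H^q(\K)=0$ for $q\ne2$, and
$$h^2(\K)=|\Sigma_J|+h^2(B_J)=m.$$
Moreover, every subset of $\{1,\dots,c\}$ is contained in a set $J$ with $H^1(B_J)=0$, or contains a set $J$ with $H^2(B_J)=0$. Therefore
\begin{equation}\label{rank}
\operatorname{rank}\partial_J=\min(|\Sigma_J|,m)\quad\text{for all }J.
\end{equation}

Call $v_p$ the image of the coordinate vector of $p\in\Sigma$. The automorphisms of lemma \ref{galois} act semilinearly on $H^2(\K)$ and permute the subspaces $\CC v_p$. So they preserve linear dependence.

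Suppose that $Z\subset\Sigma$ is a minimal dependent set with $|Z|\le m$. Let $J$ be the set of indices $i$ such that $Z$ meets $\Sigma_i$. Take $p\in Z\cap\Sigma_i$ and $p'\in\Sigma_i\setminus Z$. Applying the transposition of $p$ and $p'$, we see that $v_{p'}$ is in the span of the vectors indexed by $Z\setminus\{p\}$. Hence $\partial_J$ has rank $|Z|-1$. This is smaller than both $|\Sigma_J|$ and $m$, contradicting \eqref{rank}.

The last claim follows by transposing all the matrices.
\end{proof}

\section{Deformations of extensions and the existence theorem}

We first describe the global Ext groups through their components at the nodes.

\begin{proposition}\label{ext}
One has $\Hom(L,L')=\Hom(L',L)=0$ and
$$\Ext^1(L,L)=\Ext^1(L',L')=\Ext^3(L,L)=0.$$
For a suitable choice of generators of the local Ext modules, localization gives:
\begin{enumerate}
\item injections of $V=\Ext^1(L,L')$ and of $\Ext^1(L',L)$ in $\CC^\Sigma$; the space $V$ has dimension $m$, and a non-zero element of $V$ has at most $m-1$ vanishing coordinates;
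\item an isomorphism $\Ext^2(L,L)=\{\tau\in\CC^\Sigma:\sum\tau_p=0\}$;
\item an isomorphism $\Ext^3(L,L')=\CC^\Sigma$, under which the product of $\eta\in V$ and $\tau\in\Ext^2(L,L)$ is $(\eta_p\tau_p)_{p}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The higher $\mathcal Ext$ sheaves are supported on $\Sigma$. So the only differentials in the local-to-global spectral sequences are the maps $H^0(\mathcal Ext^q)\to H^{q+1}(\mathcal Hom)$. Also $\mathcal Hom(L,L)=\mathcal Hom(L',L')=\Oc_Y$.

Remark \ref{node} and proposition \ref{position} now give the claims on $\Hom$ and $\Ext^1$, with $V=\ker\partial$. They also give $\Ext^3(L,L')=\CC^\Sigma$ and an exact sequence
$$0\to\Ext^2(L,L)\to\CC^\Sigma\xrightarrow{\ w\ }H^3(\Oc_Y)\to\Ext^3(L,L)\to0.$$

We claim that $w$ is non-zero on each coordinate vector. Otherwise there is a class $\sigma\in\Ext^2(L,L)$ with exactly one non-zero component, say at $p$. Restrict it to $H^2(Y^\circ,\Oc)$, and take its boundary in $\bigoplus_{p'\in\Sigma}H^3_{p'}(\Oc_Y)$. Since $L$ has depth 3, each local map $\Ext^2(P,P)\to H^3_{p'}(\Oc_Y)$ is injective. So the boundary is a non-zero element of the socle of $H^3_p(\Oc_Y)$. Being a boundary, it maps to zero in $H^3(\Oc_Y)$.

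But this socle is $\Ext^3(\CC_p,\Oc_Y)$, and its map to $H^3(\Oc_Y)$ is Serre dual to the isomorphism $H^0(\Oc_Y)\to\CC_p$. This contradiction proves the claim.

Hence $\Ext^3(L,L)=0$, and we can scale the local generators of $\Ext^2$ so that $w$ is the sum of the coordinates. As generators of the local $\Ext^3(L,L')$ we take the products of those of $\Ext^1(L,L')$ and $\Ext^2(L,L)$.
\end{proof}

For $g\in S$, write $o_g(L)=(\tau_p(g))_{p\in\Sigma}$.

\begin{corollary}\label{residues}
The image of the map $g\mapsto(\tau_p(g))$ is
$$T=\Big\{\tau\in\CC^\Sigma:\ \sum_{p\in\Sigma_i}\tau_p=0\text{ for all }i\Big\}.$$
For general $g$, no $\tau_p(g)$ vanishes.
\end{corollary}
\begin{proof}
Let $p\in\Sigma_i$. The entries $x,y,z,w$ of $\phi$ are coordinates at $p$ on the locus $f_j+\epsilon g_j=0$, $j\ne i$. The remaining equation is $xy-zw+\epsilon ug_i=0$, with $u$ a unit. By remark \ref{node}, $\tau_p(g)$ is a fixed non-zero multiple of the value of $g_i$ at $p$.

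By lemma \ref{conditions}, the image is therefore a direct sum of hyperplanes, one in each $\CC^{\Sigma_i}$. Their equations are given by proposition \ref{ext}(2).
\end{proof}

Let $\Pj(V)=\Pj^{m-1}$ be the space of lines in $V$. By proposition \ref{ext}(1), the $2m$ hyperplanes $\xi_p=0$ form a normal crossing divisor $D$. Put $U=\Pj(V)\setminus D$. For $[\xi]\in U$, consider the extension
\begin{equation}\label{extension}
0\to L'\xrightarrow{\ \iota\ }E_\xi\xrightarrow{\ \rho\ }L\to0.
\end{equation}
At each node it is, up to a scalar, the first sequence of \eqref{local}. So $E_\xi$ is locally free. It is an Ulrich bundle of rank 2 on $Y$.

\begin{lemma}\label{simple}
The bundle $E=E_\xi$ is simple, and $\Hom(E_\xi,E_{\xi'})=0$ for $[\xi']\ne[\xi]$. The map $\eta\mapsto\iota\eta\rho$ induces an isomorphism $V/\CC\xi\to\Ext^1(E,E)$.
\end{lemma}
\begin{proof}
Since $\Hom(L',L)=0$, a map $E_\xi\to E_{\xi'}$ preserves $L'$. It acts by scalars $a$ on $L'$ and $b$ on $L$, and $a\xi=b\xi'$. Since $\Hom(L,L')=0$, the map is determined by $a$ and $b$. This proves the first two claims.

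Apply $\Hom(L,-)$ to \eqref{extension}. As $\Ext^1(L,L)=0$, we get $\Ext^1(L,E)=V/\CC\xi$.

Next apply $\Hom(L',-)$. We get $\Hom(L',E)=\CC\iota$, and $\Ext^1(L',E)$ is the kernel of
$$\xi:\Ext^1(L',L)\to\Ext^2(L',L').$$
This kernel is zero. Indeed the source injects in $\CC^\Sigma$, and multiplication by $\xi$ is injective at each node by remark \ref{node}.

Finally apply $\Hom(-,E)$ to \eqref{extension}. The map $\Hom(E,E)\to\Hom(L',E)$ is onto and $\Ext^1(L',E)=0$. Hence $\Ext^1(L,E)\to\Ext^1(E,E)$ is an isomorphism.
\end{proof}

Thus $\Ext^1(E_\xi,E_\xi)$ is the tangent space of $U$ at $[\xi]$. By Serre duality, $\Ext^2(E_\xi,E_\xi)$ is the cotangent space. The next formula is the main point of the proof.

\begin{theorem}\label{formula}
Up to a non-zero factor independent of $g$, the obstruction $o_g(E_\xi)$ is the value at $[\xi]$ of the logarithmic form
$$\alpha_g=\sum_{p\in\Sigma}\tau_p(g)\,\frac{d\xi_p}{\xi_p}\ \in H^0\big(\Omega^1_{\Pj(V)}(\log D)\big).$$
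\end{theorem}
\begin{proof}
The form is defined on $\Pj(V)$ because $\sum\tau_p(g)=0$. Put $E=E_\xi$. From \eqref{extension} we get the exact sequence
$$\Ext^2(L,L)\xrightarrow{\ \xi\ }\Ext^3(L,L')\xrightarrow{\ \iota\ }\Ext^3(L,E)\to\Ext^3(L,L)=0.$$
By proposition \ref{ext}, the image of the first map is the hyperplane of $\CC^\Sigma$ with equation $\sum y_p/\xi_p=0$. So there is an isomorphism $\Ext^3(L,E)\to\CC$ which sends $\iota y$ to $\sum y_p/\xi_p$.

Composition with $\rho$ gives a map $\Ext^3(L,E)\to\Ext^3(E,E)$. It is Serre dual to the injective map $\Hom(E,E)\to\Hom(E,L)$. So it is a surjection of one-dimensional spaces, and we use it to identify $\Ext^3(E,E)$ with $\CC$.

For $\eta\in V$, the naturality of the obstruction now gives
$$(\iota\eta\rho)\circ o_g(E)=\iota\circ\big(\eta\circ o_g(L)\big)\circ\rho=\sum_{p}\tau_p(g)\frac{\eta_p}{\xi_p}.$$
The left hand side is the Serre pairing of $o_g(E)$ with the tangent vector $\eta$.
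\end{proof}

Call $U^\circ\subset U$ the open set of points $[\xi]$ at which the forms $\alpha_g$ span the cotangent space. Over it, the incidence variety
$$I=\{([\xi],g)\in U^\circ\times S:\ \alpha_g([\xi])=0\}$$
is a vector bundle, and $\dim I=\dim S$.

\begin{proposition}\label{zeros}
For general $g\in S$, the form $\alpha_g$ has exactly $\nu=\binom{2m-2}{m-1}$ zeros. They lie in $U^\circ$, and the projection $I\to S$ is \'etale at the corresponding points.
\end{proposition}
\begin{proof}
All the residues of $\alpha_g$ are non-zero. So, as a section of the bundle $\Omega^1(\log D)$, it does not vanish at any point of $D$. Its zero scheme is projective and is contained in the affine variety $U$, hence it is finite. By the residue sequence, the total Chern class of $\Omega^1(\log D)$ is
$$(1-h)^m(1-h)^{-2m}=(1-h)^{-m}.$$
The length of the zero scheme is the coefficient of $h^{m-1}$, which is $\nu$.

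Suppose that $[\xi]\in U\setminus U^\circ$. Then there is $\eta\in V\setminus\CC\xi$ with $\sum\tau_p\eta_p/\xi_p=0$ for all $\tau\in T$. By corollary \ref{residues}, this means that $\eta_p/\xi_p$ takes a constant value $a_i$ on each $\Sigma_i$. The vector $\zeta_i=\eta-a_i\xi$ is non-zero and vanishes on $\Sigma_i$.

For the first three types $\delta_c\geq m$, so this contradicts proposition \ref{ext}(1). Hence $U^\circ=U$ for these types.

For the type $(2,2,2,2)$, let $V_i\subset V$ be the subspace of vectors vanishing on $\Sigma_i$. It has dimension 8, and $V=V_i\oplus V_j$ for $i\ne j$. So $\zeta_1,\zeta_2,\zeta_3$ are pairwise independent vectors in the plane $\langle\xi,\eta\rangle$. This plane is therefore spanned by the two components of $\zeta_1$ in $V_2\oplus V_3$, and it is determined by $[\zeta_1]\in\Pj(V_1)=\Pj^7$. Thus $\dim(U\setminus U^\circ)\le8$.

At any point of $U$, the tangent vectors killed by all the $\alpha_g$ are determined by $(a_1,\dots,a_4)$ modulo constants. They form a space of dimension at most 3. So vanishing at that point imposes at least $15-3=12$ conditions on $g$. Since $12>8$, a general $\alpha_g$ has no zeros outside $U^\circ$.

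In all cases, the zero scheme of a general $\alpha_g$ is thus the fiber of $I\to S$. As $I$ is smooth, the claim follows from generic smoothness.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Fix a general $g\in S$, and let $[\xi^1],\dots,[\xi^\nu]$ be the zeros of $\alpha_g$.

Let $[\xi]\in U^\circ$. By theorem \ref{formula} and lemma \ref{smooth}, $\M$ is smooth of dimension $\dim S$ at $(f,E_\xi)$. The universal extension maps $U^\circ$ to the fiber $\mu^{-1}(f)$. By lemma \ref{simple}, this map is injective and is bijective on tangent spaces. Since $U^\circ$ is smooth, it identifies $U^\circ$ with an open subset of the fiber. By \eqref{tangent} and theorem \ref{formula}, $d\mu$ identifies the normal bundle of $U^\circ$ in $\M$ with $I$.

Choose analytic coordinates $(u,v)$ on $\M$ near $(f,E_{\xi^k})$, such that $U^\circ$ is given by $v=0$. Since $\mu(u,0)=f$, the map
$$(u,v,t)\longmapsto\Big(\frac{\mu(u,tv)-f}{t},\ t\Big)$$
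extends holomorphically to $t=0$. There it becomes the projection $I\to S$. By proposition \ref{zeros} and the inverse function theorem, it is a local isomorphism at the point corresponding to $([\xi^k],g)$ and $t=0$.

So, for $g'$ near $g$ and $t\neq0$ small, we obtain bundles $E_1,\dots,E_\nu$ on $X_{f+tg'}$, with $E_k$ close to $E_{\xi^k}$. The map $\mu$ is a local isomorphism at each of them, so $\Ext^1(E_k,E_k)=0$ by \eqref{tangent}. By semicontinuity, they are Ulrich bundles and $\Hom(E_k,E_l)=0$ for $k\ne l$.

The points $f+tg'$ fill a non-empty analytic open subset of $S$. By boundedness, the equations whose threefold carries $\nu$ distinct infinitesimally rigid Ulrich bundles of rank 2 form a constructible set. Hence this set contains a dense Zariski open subset of $S$.

On a smooth threefold the bundles are stable, and there are no Ulrich line bundles, by remark \ref{stable}. Substituting $m=22,18,18,16$ in $\nu$ gives the numbers in the statement.
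\end{proof}

\begin{corollary}
Let $X$ be a general threefold of type $(2,4)$, $(3,3)$, $(2,2,3)$ or $(2,2,2,2)$.
\begin{enumerate}
\item The Chow form of $X$ is the Pfaffian of a skew-symmetric matrix of size $2\deg X$, whose entries are linear in the Pl\"ucker coordinates.
\item $X$ contains a smooth connected arithmetically Gorenstein curve $C$ with $\omega_C=\Oc_C(4)$. Its degree and genus are respectively
$$(44,89),\qquad(48,97),\qquad(62,125),\qquad(80,161).$$
\end{enumerate}
\end{corollary}
\begin{proof}
Let $E$ be a rank 2 Ulrich bundle on $X$. Its Hilbert polynomial is $2\deg X\binom{t+3}3$. By Riemann--Roch, $\det E=\Oc_X(4)=\omega_X(4)$, and $c_2(E)$ has degree $4\deg X+2n+2$. The first claim is then the Pfaffian formula of \cite{ES}, \S3.

A general section of $E$ vanishes along a smooth curve $C$, and gives
$$0\to\Oc_X\to E\to\mathcal I_C(4)\to0.$$
So $H^1(\mathcal I_C(t))=0$ for all $t$, and $C$ is connected and arithmetically Cohen--Macaulay. By adjunction $\omega_C=\Oc_C(4)$, so its genus is $2\deg C+1$.
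\end{proof}

\begin{remark}
Ulrich bundles restrict to Ulrich bundles on hyperplane sections. Hence the general complete intersection surface of each of the four types, which is a canonical surface, also carries an Ulrich bundle of rank 2.
\end{remark}

\begin{remark}
The proof counts only the bundles which specialize to extensions of $L$ by $L'$. We do not know the total number of rank 2 Ulrich bundles on a general $X$. Nor do we know whether they exist on every smooth member of the four families.
\end{remark}

\end{document}
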